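\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}

\DeclareMathOperator{\Borel}{Borel}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\usepackage{hyperref}

\begin{document}

\title{When the Rees algebra of a Borel ideal is Koszul}
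\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a Borel ideal $I$ we attach a monomial ideal $\tI$ with one generator for each Borel generator of $I$. When $I$ is equigenerated, we prove that its Rees algebra is Koszul if and only if the Rees algebra of $\tI$ is Koszul in the Rees grading. Normality and the degrees of the relations also pass between the two algebras, and the local cohomology of the first is determined by the second. As consequences, Rees algebras and toric rings of two-Borel ideals are Cohen--Macaulay, which answers a question of DiPasquale, Francisco, Mermin, Schweig, and Sosa, and explicit inequalities decide the Koszul property for three Borel generators.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A standard graded algebra over a field $\kk$ is \emph{Koszul} when the minimal free resolution of $\kk$ over it is linear. This paper gives a necessary and sufficient condition for the Rees algebra of an equigenerated Borel (that is, strongly stable) ideal to be Koszul. There is no restriction on the number of Borel generators, on their degree, or on the field.

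De Negri \cite{DN} found a quadratic Gr\"obner basis for the toric ring of a principal Borel ideal, and Herzog, Hibi, and Vladoiu \cite{HHV} showed how to lift such a basis to the Rees algebra. DiPasquale, Francisco, Mermin, Schweig, and Sosa \cite{DFMSS} treated two Borel generators of the same degree, in response to a question of Conca. Quadratic Gr\"obner bases were later found for the multi-Rees algebra of any collection of principal Borel ideals \cite{DJ}, and of two ideals with two quadratic Borel generators each \cite{KLS}. With three generators the picture changes.

\begin{example}[Conca and De Negri, see {\cite[Example 1.3]{BC}}]\label{e:CD}
For $I=\Borel(a^3c^3,\,b^6,\,a^2b^2c^2)$, the Rees algebra has a minimal cubic relation, and it is neither normal nor Cohen--Macaulay.
\end{example}

This leaves open which Borel ideals behave well. Even for two generators, the following was asked at the end of \cite{DFMSS}.

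\begin{question}[{\cite[Questions 6.3 and 6.4]{DFMSS}}]\label{q:CM}
Does a two-Borel ideal always have a Cohen--Macaulay toric ring? Are multi-Rees algebras of principal and two-Borel ideals Koszul, Cohen--Macaulay, or normal?
\end{question}

Our approach is a change of variables. Embed $\kk[x_1,\dots,x_n]$ in $P=\kk[y_1,\dots,y_n]$ by $x_i=y_iy_{i+1}\cdots y_n$. A Borel move becomes multiplication by a monomial, so the \emph{transform} $\tI=IP$ is minimally generated by the Borel generators of $I$. The fifteen generators in Example \ref{e:CD}, for instance, collapse to $y_2^3y_3^6\cdot(y_1^3,\,y_2^3,\,y_1^2y_2)$. Call a Rees algebra \emph{$t$-Koszul} if $\Tor_i(\kk,\kk)$ vanishes in Rees degrees greater than $i$, for every $i$.

\begin{thm}\label{t:intro}
For an equigenerated Borel ideal $I$, the following are equivalent.
\begin{enumerate}
\item The Rees algebra of $I$ is Koszul.
\item The toric ring of $I$ is Koszul.
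\item The Rees algebra of $\tI$ is $t$-Koszul.
\end{enumerate}
\end{thm}

The full statement, Theorem \ref{t:main}, also covers multi-Rees algebras, generators of different degrees, normality, and the degrees of the relations. Theorem \ref{t:lc} expresses every multigraded component of the local cohomology in terms of the transform, and so gives a criterion for the Cohen--Macaulay property. These two results have the following consequences.

\begin{itemize}
\item The Rees algebra of every two-Borel ideal is Cohen--Macaulay, as is the toric ring in the equigenerated case. The tangent cone of the Rees algebra is Koszul, which answers Conca's question without the assumption of equal degrees. All of this persists after adjoining any number of principal Borel ideals (Corollary \ref{c:two}). Adjoining a second two-Borel ideal can destroy the Cohen--Macaulay property (Example \ref{e:twotwo}). That it can destroy the Koszul property was shown in \cite{KLS}.
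\item With three Borel generators of one degree, Koszul is equivalent to quadratic, and both are decided by inequalities on the exponents (Theorem \ref{t:three}).
\item Up to a monomial factor, every monomial ideal is a transform, so condition (3) cannot be replaced by a condition on a narrower class of ideals. In particular, the toric ring of a Borel ideal can be quadratic without being Koszul (Corollary \ref{c:universal}).
\end{itemize}

\begin{remark}\label{r:credit}
The proofs of the results cited above construct quadratic Gr\"obner bases. We use such a basis only for principal Borel ideals, where we adapt arguments from \cite{DFMSS,DJ}. We reach arbitrary Borel ideals by applying an exact degree-selection functor to a minimal model, in the sense of \cite{Av}, of the Rees algebra of $\tI$. Degree selection on free resolutions is a standard tool for diagonal subalgebras \cite{CHTV,Bl}. For $n=2$, our embedding is a quadratic transformation, and the comparison of a contracted ideal with its transform goes back to Zariski. See \cite{CDJR} for its use in the study of blow-up algebras.
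\end{remark}

Sections \ref{s:borel} and \ref{s:rees} fix notation for Borel ideals and Rees algebras. Section \ref{s:models} develops the differential graded algebras that we need, and Section \ref{s:koszul} uses them to prove the main theorem. Section \ref{s:lc} computes local cohomology. Sections \ref{s:two} and \ref{s:three} apply these results to two and three Borel generators, and Section \ref{s:end} collects examples and questions.

\section{Notation and background for Borel ideals}\label{s:borel}

Let $R=\kk[x_1,\dots,x_n]$, where $\kk$ is any field. In examples we write $a,b,c,d$ for the variables. A \emph{Borel move} replaces a monomial $m$ by $mx_i/x_j$, where $i<j$ and $x_j\mid m$. A monomial ideal is \emph{Borel} if it is closed under Borel moves. The smallest Borel ideal containing a set $\mathcal B$ of monomials is $\Borel(\mathcal B)$. The elements of the minimal set $\mathcal B$ with $I=\Borel(\mathcal B)$ are the \emph{Borel generators} of $I$. We call $I$ \emph{principal Borel} or \emph{two-Borel} if there are one or two of them. Their degrees need not agree; if they do, $I$ is \emph{equigenerated}.

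\begin{notation}\label{n:pi}
For $m=x_1^{a_1}\cdots x_n^{a_n}$, put
\[
\pi(m)=(a_1,\;a_1+a_2,\;\dots,\;a_1+\dots+a_n).
\]
We regard $R$ as a subring of $P=\kk[y_1,\dots,y_n]$ through $x_i=y_i\cdots y_n$, so that $m=y^{\pi(m)}$. A monomial $y^p$ of $P$ lies in $R$ exactly when $p$ is \emph{nondecreasing}, meaning $p_1\le\dots\le p_n$. In that case its degree in $R$ is $p_n$. We compare vectors componentwise, and write $\vee$ and $\wedge$ for the componentwise maximum and minimum. Nondecreasing vectors are closed under $+$, $\vee$, and $\wedge$.
\end{notation}

The next lemma is well known; see \cite{FMS} or \cite[Section 1]{BC}.

\begin{lem}\label{l:principal}
For monomials $M,N\in R$, we have $\Borel(M)=MP\cap R$ and $\Borel(MN)=\Borel(M)\Borel(N)$.
\end{lem}

\begin{proof}
Write $m=x_{i_1}\cdots x_{i_e}$ and $M=x_{j_1}\cdots x_{j_d}$ with weakly increasing subscripts. Then $\pi(m)\ge\pi(M)$ if and only if $e\ge d$ and $i_l\le j_l$ for all $l\le d$. This says that $m$ is a multiple of a monomial obtained from $M$ by Borel moves. It also shows that $\Borel(M)=\prod_l(x_1,\dots,x_{j_l})$, which gives the second formula.
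\end{proof}

\begin{defn}
The \emph{transform} of a Borel ideal $I$ is the ideal $\tI=IP$.
\end{defn}

By Lemma \ref{l:principal}, the minimal monomial generators of $\tI$ are the Borel generators of $I$. The same lemma shows that for Borel ideals $I_1,\dots,I_s$,
\begin{equation}\label{eq:contract}
I_1^{k_1}\cdots I_s^{k_s}=\tI_1^{\,k_1}\cdots\tI_s^{\,k_s}\cap R.
\end{equation}

\section{Notation and background for toric and Rees algebras}\label{s:rees}

Fix nonzero proper Borel ideals $I_1,\dots,I_s$ of $R$. Their multi-Rees algebra, and that of their transforms, are
\[
\cR=R[I_1t_1,\dots,I_st_s]\quad\subset\quad\tR=P[\tI_1t_1,\dots,\tI_st_s].
\]
The monomial $y^pt^{\bk}$ has \emph{multidegree} $(p,\bk)\in\ZZ^n\times\ZZ^s$ and \emph{$t$-degree} $|\bk|=k_1+\dots+k_s$. Let $\cR_+$ and $\tR_+$ be the ideals generated by the elements of positive $t$-degree.

Let $M_1,\dots,M_g$ list the Borel generators of $I_1$, then those of $I_2$, and so on, with $M_j$ belonging to $I_{l(j)}$. Then $\tR$ is a quotient of
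\[
F=P[T_1,\dots,T_g],\qquad T_j\mapsto M_jt_{l(j)},
\]
and we give $T_j$ the multidegree of its image.

\begin{defn}\label{d:phi}
For a multigraded $P$-module $N$, let $\Phi(N)$ be the direct sum of the components $N_{(p,\bk)}$ with $p$ nondecreasing.
\end{defn}

The functor $\Phi$ is exact and takes algebras to subalgebras. Equation \eqref{eq:contract} says that $\Phi(\tR)=\cR$.

\begin{notation}\label{n:toric}
The \emph{equigenerated case} is the one in which each $I_l$ is generated in a single degree $d_l$. Put $\bd=(d_1,\dots,d_s)$. Then $\cR$ is standard graded, with multidegree $(p,\bk)$ in degree $(p_n-\bk\cdot\bd)+|\bk|$. The \emph{toric ring} $\kk[I]=\kk[I_1,\dots,I_s]$ is generated by the $mt_l$, for $m$ a minimal generator of $I_l$.

The function $p_n-\bk\cdot\bd$ defines an $\NN$-grading of $\cR$ whose degree zero part is $\kk[I]$. Comparing bar complexes, we see that $\Tor^{\kk[I]}(\kk,\kk)$ is the part of $\Tor^{\cR}(\kk,\kk)$ in the multidegrees with $p_n=\bk\cdot\bd$.
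\end{notation}

\begin{defn}\label{d:tkoszul}
Let $B$ be $\cR$ or $\tR$. We say that $B$ is \emph{$t$-Koszul} if, for all $i$, the space $\Tor^B_i(\kk,\kk)$ vanishes in $t$-degrees greater than $i$.
\end{defn}

A \emph{minimal relation} of $\cR$, $\tR$, or $\kk[I]$ is a homogeneous minimal generator of the defining ideal, taken with respect to the minimal monomial generators of the algebra. Those generators have $t$-degree at most one. Hence for $k\ge3$ there is a minimal relation of $t$-degree $k$ if and only if $\Tor_2(\kk,\kk)$ is nonzero in $t$-degree $k$.

\begin{lem}\label{l:serre}
If $\Tor_i^F(\tR,\kk)$ vanishes in $t$-degrees greater than $i+1$ for all $i\geq 1$, then $\tR$ is $t$-Koszul.
\end{lem}

\begin{proof}
Let $z$ record homological degree and $u$ record $t$-degree. By the graded form of Serre's inequality \cite[Proposition 3.3.2]{Av}, the Poincar\'e series of $\kk$ over $\tR$ is bounded coefficientwise by
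\[
\frac{(1+z)^n(1+zu)^g}{1-\sum_{i\ge1}\sum_k\dim\Tor_i^F(\tR,\kk)_k\,z^{i+1}u^k}.
\]
Only monomials $z^iu^k$ with $k\le i$ occur in this series.
\end{proof}

\section{Models for a Rees algebra}\label{s:models}

Let $X$ be a set of variables $v$, each with a homological degree $h(v)\ge0$ and a multidegree $(\tau_v,\bk_v)\in\NN^n\times\NN^s$ with $\bk_v\ne0$. We assume that there are finitely many in each homological degree. Write $P[X]$ for the free graded-commutative $P$-algebra on $X$. It is polynomial on the even variables and exterior on the odd ones. Every differential $\partial$ on $P[X]$ will be a $P$-linear derivation that preserves multidegree.

A \emph{minimal model} of $\tR$ is built as follows \cite[Section 7.2]{Av}. Start with $X_0=\{T_1,\dots,T_g\}$. Adjoin variables $X_1$ that $\partial$ maps to a minimal generating set of $\ker(F\to\tR)$. For $i\ge2$, adjoin variables $X_i$ that $\partial$ maps to cycles whose classes minimally generate the $F$-module $H_{i-1}(P[X_{<i}])$. The result is a quasi-isomorphism $P[X]\to\tR$.

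\begin{lem}\label{l:model}
There is a minimal model of $\tR$ with the following properties.
\begin{enumerate}
\item Every $\tau_v$ is nondecreasing. In the equigenerated case, $(\tau_v)_n=\bk_v\cdot\bd$.
\item If $h(v)\ge1$, the monomial $v$ has coefficient zero in every boundary.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), call a multidegree \emph{good} if it has the stated properties. Good multidegrees are closed under addition, and under $\vee$ when $\bk$ is fixed. The variables of $X_0$ have good multidegrees. Suppose that those of $X_{<i}$ do too, and let $z$ be a cycle of multidegree $(p,\bk)$ in $P[X_{<i}]$. (For $i=1$, take $z$ in the kernel of $F\to\tR$.) Write $z$ as a $P$-linear combination of monomials in $X_{<i}$, and let $(q,\bk)$ be the maximum of the multidegrees of those monomials that occur. Then $z=y^{p-q}z'$. The element $z'$ is again a cycle, since the target of the map is torsion-free over $P$. So the homology is generated in good multidegrees, and we can choose $X_i$ accordingly.

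For (2), let $i=h(v)$. A cycle of homological degree $i$ has the form $\sum_{w\in X_i}f_ww+z'$, with $f_w\in F$ and $z'\in P[X_{<i}]$. Applying $\partial$ gives the relation $\sum f_w[\partial w]=0$ among minimal generators. Hence no $f_w$ has a constant term.
\end{proof}

When every $\tau_v$ is nondecreasing, we consider the two algebras $P[X]$ and $\Phi(P[X])$, and give each a grading by \emph{length}. In $P[X]$, the $y_i$ and the $v\in X$ have length one. We call them the \emph{letters}.

The algebra $\Phi(P[X])$ has a basis consisting of the monomials $y^cX^a$ for which $c+\tau_a$ is nondecreasing, where $\tau_a=\sum a_v\tau_v$. Denote such a monomial by $[\mu;X^a]$, where $\mu=y^{c+\tau_a}\in\Borel(y^{\tau_a})$, and define its length to be $c_n+\sum a_v$. The \emph{letters} are again the basis elements of length one. They are the $[x_i;1]$, and the $[m;v]$ with $m$ a minimal generator of $\Borel(y^{\tau_v})$. By Lemma \ref{l:principal}, they generate $\Phi(P[X])$. Note that $v=[y^{\tau_v};v]$ is a letter of both algebras.

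The following lemma is a graded-commutative version of \cite[Corollary 6.4]{DJ}. The exchange step in its proof is that of \cite[Lemma 5.1]{DFMSS}.

\begin{lem}\label{l:free}
Suppose that every $\tau_v$ is nondecreasing, and let $A$ be $P[X]$ or $\Phi(P[X])$, with no differential. Then $\Tor_a^A(\kk,\kk)$ is concentrated in length $a$.
\end{lem}

\begin{proof}
This is clear for $P[X]$, so let $A=\Phi(P[X])$. Give $[m;v]$ the \emph{label} $v$, and give each $[x_i;1]$ the label $1$. For every label, the monomials of the letters with that label are the generators of a principal Borel ideal. Order the letters first by label. Within a label, order them so that $m'$ precedes $m$ whenever $\pi(m')\le\pi(m)$ and $m'\neq m$.

A \emph{word} is a finite multiset of letters, written in increasing order. The product of a word is zero or, up to sign, a basis element. It is zero exactly when an odd label is repeated, which can be seen on two letters. Words with the same nonzero product have the same multiset of labels. Among them, call the lexicographically first one \emph{standard}.

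We claim that a nonstandard word with nonzero product contains a nonstandard subword of two letters. Compare it with the standard word, and cancel their common initial letters. The two remaining words have the same product $\pm[\mu;X^a]$. They begin with letters $[m;v]$ and $[m';v]$ of the same label, where the letter $[m';v]$ of the standard word comes earlier. So $\pi(m)\not\le\pi(m')$.

Let $[i,j-1]$ be a maximal interval of indices on which $\pi(m)$ exceeds $\pi(m')$. Since $m$ and $m'$ have equal degree, $j\le n$. Maximality shows that $x_i\mid m$, and that the exponent of $x_j$ is smaller in $m$ than in $m'$. As $m'\mid\mu$, the variable $x_j$ divides the monomial $m_2$ of some other letter $[m_2;v_2]$ in the nonstandard word. Now $\pi(mx_j/x_i)$ is obtained from $\pi(m)$ by subtracting one on $[i,j-1]$, so it is at least $\pi(m)\wedge\pi(m')$. Therefore $[mx_j/x_i;v]$ is a letter, and it precedes $[m;v]$. Also $[m_2x_i/x_j;v_2]$ is a letter, being obtained by a Borel move. These two letters have the same product as $[m;v]$ and $[m_2;v_2]$, which proves the claim.

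Filter $A$ by the exponent vectors of the standard words, ordered lexicographically. The filtration is multiplicative, and it is finite in each multidegree and homological degree. By the claim, the associated graded algebra is the quotient of the free graded-commutative algebra on the letters by an ideal generated by quadratic monomials. In such a quotient, the colon of an ideal generated by letters by another letter is again generated by letters, so $\kk$ has a linear resolution \cite{Fr}. Only finitely many letters are involved in any given homological degree. The filtration induced on the bar complex now shows that $\Tor_a^A(\kk,\kk)$ is concentrated in length $a$.
\end{proof}

\begin{prop}\label{p:dg}
Suppose that every $\tau_v$ is nondecreasing and that $(P[X],\partial)$ has homology only in degree zero. Let $Q$ be $P[X]$ or $\Phi(P[X])$, and put $B=H_0(Q)$.
\begin{enumerate}
\item Let $Q$ have an $\NN$-grading by \emph{weight}, preserved by $\partial$, in which every letter $u$ is homogeneous of weight at most $h(u)+1$. Then $\Tor_i^B(\kk,\kk)$ vanishes in weights greater than $i$.
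\end{enumerate}
Assume in addition that $P[X]$ is a minimal model as in Lemma \ref{l:model}.
\begin{enumerate}
\setcounter{enumi}{1}
\item If some variable $v$ satisfies $|\bk_v|>h(v)+1$, then there is such a $v$ for which $\Tor_{h(v)+1}^B(\kk,\kk)$ is nonzero in multidegree $(\tau_v,\bk_v)$.
\item For $k\ge3$, the space $\Tor_2^B(\kk,\kk)$ is nonzero in $t$-degree $k$ if and only if some $v\in X_1$ has $t$-degree $k$. In that case it is nonzero in the multidegree of $v$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q_+$ be the augmentation ideal of $Q$, and let $Q^\natural$ be the underlying algebra. The reduced bar complex of $Q$ is the total complex of a first quadrant double complex with terms $(Q_+^{\otimes a})_b$, where $b$ is homological degree. Since $Q\to B$ is a quasi-isomorphism, this complex computes $\Tor^B(\kk,\kk)$. Taking homology first with respect to the bar differential gives a spectral sequence
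\[
E^1_{a,b}=\Tor_a^{Q^\natural}(\kk,\kk)_b\ \Longrightarrow\ \Tor^B_{a+b}(\kk,\kk),
\qquad d^r\colon E^r_{a,b}\to E^r_{a+r-1,\,b-r}.
\]
Let $U=Q_+/Q_+^2$, which has the letters as a basis. Then $E^1_{1,*}=U$, with $d^1$ induced by $\partial$. By Lemma \ref{l:free}, $E^1_{a,*}$ is a subspace of $U^{\otimes a}$.

Define the \emph{excess} of a letter $u$ to be its weight minus $h(u)+1$. For a tensor of letters in position $(a,b)$, the weight minus $a+b$ is the sum of the excesses of its factors. This proves (1).

For the other two parts, take weight to be $t$-degree. A letter of $t$-degree zero then has excess $-1$. Any other letter has the $t$-degree, the homological degree, and the excess of a variable in $X$.

The only differential entering $E^r_{1,b}$ is $d^1\colon U_{b+1}\to U_b$. For a variable $v$ with $h(v)\ge1$, the functional ``coefficient of $v$'' vanishes on $Q_+^2$ and, by Lemma \ref{l:model}(2), on all boundaries. So the class of $v$ in $U$ is never hit by a differential. It remains to decide when that class is a permanent cycle.

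For (2), let $k$ be the least $t$-degree of a variable of positive excess. Choose $v$ of $t$-degree $k$ with the largest excess, say $e>0$. Consider a tensor of letters of total $t$-degree $k$. If one factor has $t$-degree $k$, the others have excess $-1$. Otherwise every factor has excess at most zero. In both cases the excesses add up to at most $e$. A tensor of $t$-degree $k$ in total degree $h(v)$ would have excess sum $e+1$. So $E^1$ vanishes in that $t$-degree and total degree, and $v$ survives.

For (3), letters of homological degree zero have $t$-degree at most one. Hence $E^1_{1,0}$ and $E^1_{2,0}$ vanish in $t$-degree $k\ge3$. In that $t$-degree we get $\Tor_2^B(\kk,\kk)=U_1/\partial U_2$. This is zero if no variable of $X_1$ has $t$-degree $k$. Any such variable gives a nonzero class.
\end{proof}

\section{Arbitrary Borel ideals}\label{s:koszul}

We can now compare $\cR$ with $\tR$. Theorem \ref{t:intro} is the case $s=1$ of part (2) below.

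\begin{thm}\label{t:main}
Let $I_1,\dots,I_s$ be Borel ideals.
\begin{enumerate}
\item $\cR$ is $t$-Koszul if and only if $\tR$ is $t$-Koszul.
\item In the equigenerated case, these conditions hold if and only if $\cR$ is Koszul, and also if and only if $\kk[I]$ is Koszul.
\item For $k\ge3$, the algebra $\cR$ has a minimal relation of $t$-degree $k$ if and only if $\tR$ has one. In the equigenerated case, this happens if and only if $\kk[I]$ has a minimal relation of degree $k$.
\item $\cR$ is normal if and only if $\tR$ is normal.
\end{enumerate}
\end{thm}

\begin{proof}
Take a minimal model $P[X]\to\tR$ as in Lemma \ref{l:model}. Since $\Phi$ is exact, $\Phi(P[X])\to\cR$ is also a quasi-isomorphism. Consider the condition
\begin{equation}\label{eq:diag}
|\bk_v|\le h(v)+1\quad\text{for all }v\in X.
\end{equation}
Apply Proposition \ref{p:dg}(1) and (2) to each of the two algebras, with $t$-degree as the weight. We find that \eqref{eq:diag} is equivalent to $\tR$ being $t$-Koszul, and also to $\cR$ being $t$-Koszul. This proves (1).

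In the equigenerated case, use the standard grading of Notation \ref{n:toric} as the weight on $\Phi(P[X])$. The letter $[x_i;1]$ has weight one. By Lemma \ref{l:model}(1), the letter $[m;v]$ has weight $|\bk_v|$. So \eqref{eq:diag} implies that $\cR$ is Koszul, which in turn implies that $\kk[I]$ is Koszul. If \eqref{eq:diag} fails, Proposition \ref{p:dg}(2) gives a nonzero class in $\Tor^{\cR}_{h(v)+1}(\kk,\kk)$ of multidegree $(\tau_v,\bk_v)$, with $|\bk_v|>h(v)+1$. Because $(\tau_v)_n=\bk_v\cdot\bd$, this class lies in $\Tor^{\kk[I]}(\kk,\kk)$, and $\kk[I]$ is not Koszul. This proves (2). Part (3) follows in the same way from Proposition \ref{p:dg}(3).

If $\tR$ is normal, so is $\cR=\tR\cap R[t_1,\dots,t_s]$. Conversely, suppose that $\cR$ is normal and that $y^pt^{\bk}$ is integral over $\tR$. Then for some $e\ge1$ there is a monomial $y^\tau t^{e\bk}$, a product of elements $M_jt_{l(j)}$, with $\tau\le ep$. The vector $q=\lceil\tau/e\rceil$ is nondecreasing, and $q\le p$. By \eqref{eq:contract}, the $e$th power of $y^qt^{\bk}$ lies in $\cR$. Since $y^qt^{\bk}$ lies in the fraction field $\kk(x,t)$ of $\cR$, it belongs to $\cR$. Hence $y^pt^{\bk}\in\tR$.
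\end{proof}

\begin{cor}\label{c:universal}
Let $J$ be a nonzero monomial ideal of $\kk[y_1,\dots,y_{n-1}]$. Then there is an equigenerated Borel ideal $I\subset R$ such that $\tI$ is a monomial times $JP$. The toric ring of $I$ is Koszul if and only if the Rees algebra of $J$ is $t$-Koszul. In particular, there is a Borel ideal whose toric ring is defined by quadrics but is not Koszul.
\end{cor}

\begin{proof}
Let $e\geq1$ bound the exponents in the generators of $J$, and put $w=(0,e,2e,\dots,(n-1)e)$. The generators of $y^wJ$ have nondecreasing exponent vectors with last entry $(n-1)e$. So they are the Borel generators of an equigenerated ideal $I$. The Rees algebra of $\tI$ is a polynomial ring in $y_n$ over the Rees algebra of $J$, and Theorem \ref{t:main} applies.

For the last statement, Ohsugi and Hibi \cite{OH} give a graph whose edge ring is defined by quadrics but is not Koszul. Let $J$ be its edge ideal. By \cite{Vi}, the Rees algebra of an edge ideal is defined by relations of $t$-degree one together with the relations of the edge ring. So it has no minimal relation of $t$-degree at least three. It is not $t$-Koszul, because the edge ring is a graded retract of it. Now use Theorem \ref{t:main}(2) and (3).
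\end{proof}

\section{Local cohomology}\label{s:lc}

For $p\in\ZZ^n$, let $D(p)=\{i<n: p_i>p_{i+1}\}$ be the set of descents of $p$. For a subset $D\subset\{1,\dots,n-1\}$, put
\[
\mathfrak a_D=\tR_++(y_i: i\in D)\subset\tR.
\]
We write $\mm$ for the homogeneous maximal ideal of $\cR$ or of $\kk[I]$.

\begin{thm}\label{t:lc}
For all $i$ and all $(p,\bk)\in\ZZ^n\times\ZZ^s$,
\[
H^i_\mm(\cR)_{(p,\bk)}\cong H^i_{\mathfrak a_{D(p)}+(y_n)}(\tR)_{(p,\bk)}.
\]
In the equigenerated case, for $p_n=\bk\cdot\bd$,
\[
H^i_\mm(\kk[I])_{(p,\bk)}\cong H^i_{\mathfrak a_{D(p)}}(\tR)_{(p,\bk)}.
\]
\end{thm}

\begin{proof}
We realize $\Phi$ as a functor of torus invariants and use a \v Cech complex, as one does for sheaf cohomology on toric varieties \cite{EMS}.

Let $z_1,\dots,z_{n-1}$ be new variables, and let $N$ be a multigraded $P$-module. Let $N[z]^0$ be the sum of the subspaces $N_{(p,\bk)}z^c$ of $N[z]$ with $c_i=p_{i+1}-p_i$ for all $i<n$. We use the same notation for localizations, where $c_i$ may be negative. Then $N[z]^0\cong\Phi(N)$. In particular, $\cR$ is identified with the subring $\tR[z]^0$ of $\tR[z]$.

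Let $C$ be the tensor product, over $1\le i<n$, of the complexes
\[
P[z]_{y_i}\oplus P[z]_{z_i}\longrightarrow P[z]_{y_iz_i},
\]
placed in cohomological degrees $0$ and $1$. Define $\Psi(N)=(C\otimes_PN)^0$. This is an exact functor, and there is a natural map $\Phi(N)\to\Psi(N)$.

Fix a multidegree $(p,\bk)$, which determines the exponent $c_i$ of each $z_i$. If $c_i\ge0$, the $i$th factor of $C$ contributes $P_{y_i}\oplus P\to P_{y_i}$, which is homotopy equivalent to $P$. If $c_i<0$, it contributes $P\to P_{y_i}$. Thus, naturally in $N$,
\begin{equation}\label{eq:psi}
\Psi(N)_{(p,\bk)}\simeq \check C(y_i: i\in D(p);\,N)_{(p,\bk)},
\end{equation}
where $\check C$ denotes the \v Cech complex computing local cohomology.

We first show that $\cR\to\Psi(\tR)$ is a quasi-isomorphism. For each $\bk$, the Taylor complex resolves $\tI_1^{\,k_1}\cdots\tI_s^{\,k_s}$ by finite sums of modules $P(-\tau)$ with $\tau$ nondecreasing. So it suffices to treat $N=P(-\tau)$. If $D(p)$ is empty, the assertion follows from \eqref{eq:psi}. Otherwise $\Phi(N)_p=0$, and the right side of \eqref{eq:psi} has cohomology only if the indices $i$ with $p_i<\tau_i$ are exactly those of $D(p)$. Taking $i=\max D(p)$, we would get $\tau_{i+1}\le p_{i+1}<p_i<\tau_i$, which is impossible.

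Next, each term of $C\otimes_P\tR$ is a sum of rings $\tR[z]_f$, where $f$ is divisible by $y_i$ or by $z_i$ for every $i<n$. We claim that in each of these rings, $\cR_+$ and $\tR_+$ generate the same ideal, and so do $(x_1,\dots,x_n)$ and $(y_n)$. The inclusions of the first ideal in the second are clear in both cases.

For the reverse inclusions, let $M$ be a Borel generator or $x_n$. For $i=n-1,\dots,1$ in turn, if $y_i\mid f$, replace every factor $x_{i+1}$ by $x_i$. This gives a monomial $m\in\Borel(M)$ of the same degree as $M$. In $P$, it equals $M$ times a product of variables $y_i$ dividing $f$. Its image in $\tR[z]$ involves $z_i$ only when $x_{i+1}\mid m$. In that case $y_i\nmid f$, and so $z_i\mid f$. Thus the image of $m$ is a unit multiple of $M$ in $\tR[z]_f$, and the claim follows.

Now let $C'$ be the \v Cech complex of $\cR$ on the monomial generators of $\mm$. Let $C''$ be the \v Cech complex of $\tR$ on $y_n$ and the $M_jt_{l(j)}$. By the claim, both maps
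\[
C'\otimes_{\cR}(C\otimes_P\tR)\longleftarrow C'\otimes_{\cR}(C\otimes_PC'')\longrightarrow C\otimes_PC''
\]
are quasi-isomorphisms. Apply $(-)^0$. On the left we obtain $C'\otimes_\cR\Psi(\tR)$, which computes $H_\mm(\cR)$. On the right we obtain $\Psi(C'')$. The first formula now follows from \eqref{eq:psi}.

The same argument, with the $x_i$ and $y_n$ omitted, shows that $H^i_{\cR_+}(\cR)$ and $H^i_{\mathfrak a_{D(p)}}(\tR)$ agree in multidegree $(p,\bk)$. In the equigenerated case, $\cR_+$ is generated by the maximal ideal of $\kk[I]$. So the part of $H^i_{\cR_+}(\cR)$ with $p_n=\bk\cdot\bd$ is $H^i_\mm(\kk[I])$, which gives the second formula.
\end{proof}

\begin{cor}\label{c:depth}
Let $c$ be the projective dimension of $\tR$ over $F$. For each shift $(\tau,\kappa)$ in the minimal $F$-free resolution of $\tR$, put
\[
\tau^*=\pi(M_1)+\dots+\pi(M_g)-\tau.
\]
If every $\tau^*$ is nondecreasing, then $\depth\cR\ge n+g-c$. If moreover we are in the equigenerated case, with $n\geq 2$ and $\tau^*_{n-1}<\tau^*_n$ for every shift, then $\depth\kk[I]\ge n+g-c-1$.
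\end{cor}

\begin{proof}
Fix $(p,\bk)$ and let $D=D(p)$. The local cohomology of $F(-(\tau,\kappa))$ with support in $(T_1,\dots,T_g,y_n)+(y_i:i\in D)$ is concentrated in cohomological degree $g+|D|+1$. It has a basis of Laurent monomials $y^\gamma T^{-b}$, where all $b_j\ge1$, and $\gamma_i<0$ exactly for $i\in D\cup\{n\}$. If such a monomial has multidegree $(p,\bk)$, then
\[
p=\gamma-\rho,\qquad\text{where}\quad\rho=\tau^*+\sum_j(b_j-1)\pi(M_j)\ \text{ is nondecreasing}.
\]
Suppose that $D\ne\{1,\dots,n-1\}$, and let $i<n$ be the largest index not in $D$. Then $\gamma_i\ge0>\gamma_{i+1}$, so
\[
p_i-p_{i+1}=(\gamma_i-\gamma_{i+1})+(\rho_{i+1}-\rho_i)>0.
\]
This puts $i$ in $D$, a contradiction. So in multidegree $(p,\bk)$, the terms of the resolution have local cohomology only in cohomological degree $n+g$. The resolution has length $c$, so $\tR$ has none below $n+g-c$. Theorem \ref{t:lc} gives the first bound.

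In the equigenerated case, the relations of $\tR$ do not involve $y_n$, so every shift has $\tau_n=\kappa\cdot\bd$. Repeat the argument with $y_n$ removed from the support and with $p_n=\bk\cdot\bd$. Now $\gamma_n=0$. The only new case is $i=n-1$, where $p_{n-1}-p_n=\gamma_{n-1}+\rho_n-\rho_{n-1}>0$ by hypothesis. So only cohomological degree $n+g-1$ occurs, and the second bound follows.
\end{proof}

\section{Two-Borel ideals}\label{s:two}

The transform of a two-Borel ideal is a monomial times a complete intersection. That is all our argument needs, so we work in this generality.

\begin{defn}
A Borel ideal with Borel generators $M_1,\dots,M_r$ is \emph{separated} if, for each $i$, at most one of $\pi_i(M_1),\dots,\pi_i(M_r)$ exceeds their minimum.
\end{defn}

Principal and two-Borel ideals are always separated.

\begin{thm}\label{t:separated}
Suppose that $I_1$ is separated and that $I_2,\dots,I_s$ are principal Borel. Then $\cR$ is Cohen--Macaulay and $t$-Koszul. In the equigenerated case, both $\cR$ and $\kk[I]$ are Cohen--Macaulay and Koszul.
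\end{thm}

\begin{proof}
Let $w=\pi(M_1)\wedge\dots\wedge\pi(M_r)$, and write $\pi(M_j)=w+u_j$ for $j\le r$. If $r=1$, then $\tR=F$. Otherwise the $u_j$ are nonzero and have disjoint supports, so $y^{u_1},\dots,y^{u_r}$ is a regular sequence. Then $\tR$ is the quotient of $F$ by the $2\times2$ minors of
\[
\begin{pmatrix}y^{u_1}&\cdots&y^{u_r}\\ T_1&\cdots&T_r\end{pmatrix},
\]
and its minimal resolution is the Eagon--Northcott complex \cite[Appendix A2.6]{Ei}. In both cases $c=r-1=g-s$.

In homological degree $i\ge1$, the shifts are indexed by a set $A\subset\{1,\dots,r\}$ of size $i+1$ and an integer $1\le k\le i$. Such a shift has $t$-degree $k$, and $\tau=kw+\sum_{j\in A}u_j$. So $\tR$ is $t$-Koszul by Lemma \ref{l:serre}, and the Koszul assertions follow from Theorem \ref{t:main}.

For these shifts,
\[
\tau^*=(i+1-k)\,w+\sum_{j\notin A}\pi(M_j),
\]
where the sum runs over all $j\le g$ outside $A$. This vector is nondecreasing, and so is $\tau^*$ for the zero shift. Corollary \ref{c:depth} gives $\depth\cR\ge n+s=\dim\cR$.

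In the equigenerated case, $\kk[I]$ does not change if we delete final variables that divide no Borel generator. So we may assume that $x_n$ divides some $M_j$, and that $n\ge2$, the case $n=1$ being trivial. If $j\le r$, then $w_{n-1}<w_n$. If $j>r$, then $j\notin A$ and $\pi_{n-1}(M_j)<\pi_n(M_j)$. Either way $\tau^*_{n-1}<\tau^*_n$, and the same holds for the zero shift. Hence $\depth\kk[I]\ge n+s-1$. The multidegrees of $\kk[I]$ lie in a hyperplane, so $\dim\kk[I]\le n+s-1$.
\end{proof}

If the Borel generators of an ideal have different degrees, its Rees algebra need not be standard graded. Following \cite{HRW}, we then ask whether the tangent cone $\gr_\mm\cR$ is Koszul.

\begin{cor}\label{c:two}
Let $I_1=\Borel(M,N)$ be a two-Borel ideal, with $M$ and $N$ of any degrees, and let $I_2,\dots,I_s$ be principal Borel.
\begin{enumerate}
\item $\cR$ is Cohen--Macaulay. If $\deg M=\deg N$, so is the toric ring.
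\item $\gr_\mm\cR$ is Koszul.
\item $\cR$ is normal if and only if the entries of $\pi(M)-\pi(N)$ are all at most $1$ or all at least $-1$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is a case of Theorem \ref{t:separated}. Put $\tau=\pi(M)\vee\pi(N)$, $\alpha=\tau-\pi(M)$, and $\beta=\tau-\pi(N)$. Then $\tR=F/(f)$, where $f=y^\alpha T_1-y^\beta T_2$, and $\alpha,\beta$ are nonzero with disjoint supports.

For (2), assume that $\deg M\le\deg N$, so that $\beta_n=0$. Grade $F$ by giving $y_n$ and the $T_j$ weight one, and the other $y_i$ weight zero. On $\Phi(F)$ this is the grading by length, so $\Phi(F)$ is standard graded. Let $f^*$ be the form of lowest weight in $f$. It equals $f$ or $-y^\beta T_2$, and has weight one.

The ideal $\Phi(fF)$ consists of the products $fq$, where $q$ ranges over the span of those monomials of $F$ whose multidegree $(p,\bk)$ has $p+\tau$ nondecreasing. This span is graded by weight, and $F$ is a domain. So the lowest forms of the elements of $\Phi(fF)$ span $\Phi(f^*F)$, and
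\[
\gr_\mm\cR=\Phi(F)/\Phi(f^*F)=\Phi(F/f^*F).
\]
Adjoin to $F$ a variable $v$ of homological degree one and weight one, with $\tau_v=\tau$ and $\partial v=f^*$. Then $\Phi(F[v])$ resolves $\gr_\mm\cR$, and all its letters have weight one. Proposition \ref{p:dg}(1) shows that $\gr_\mm\cR$ is Koszul.

For (3), the singular locus of the hypersurface $f=0$ lies in the union of the divisors $y_i=y_j=0$ with $\alpha_i,\beta_j>0$. The hypersurface is singular at the generic point of such a divisor exactly when $\alpha_i\ge2$ and $\beta_j\ge2$. By Serre's criterion, $\tR$ is normal if and only if $y^\alpha$ or $y^\beta$ is squarefree. Now apply Theorem \ref{t:main}(4).
\end{proof}

\section{Three-Borel ideals}\label{s:three}

In this section $s=1$, and $I$ has exactly three Borel generators. Then $\tR$ is a toric ring of codimension two. As in the work of Peeva and Sturmfels \cite{PS}, its syzygies can be read from lattice polygons. Our argument is self-contained.

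\begin{defn}\label{d:obstruct}
We say that $I$ is \emph{obstructed} if its Borel generators can be named $L,M,N$ in such a way that, for some indices $i$ and $j$,
\[
\pi_i(L)<\pi_i(M),\quad \pi_i(MN)<\pi_i(L^2),\quad
\pi_j(L)>\pi_j(M),\quad \pi_j(MN)>\pi_j(L^2).
\]
\end{defn}

In words, $L$ lies strictly between $M$ and $N$, and strictly closer to $M$, in two coordinates that order $M$ and $N$ oppositely. Example \ref{e:CD} is obstructed, with $L=a^2b^2c^2$, $M=a^3c^3$, $N=b^6$, $i=1$, and $j=2$. A related condition describes the quadratic Rees equations of a monomial ideal with three generators \cite[Section 3]{Ku}.

\begin{thm}\label{t:three}
For an ideal $I$ with three Borel generators, the following are equivalent.
\begin{enumerate}
\item $\cR$ is $t$-Koszul.
\item $\cR$ has no minimal relation of $t$-degree greater than two.
\item $\cR$ has no minimal relation of $t$-degree three.
\item $I$ is not obstructed.
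\end{enumerate}
If $I$ is equigenerated, they hold if and only if $\cR$ is Koszul, if and only if $\kk[I]$ is Koszul, and if and only if the toric ideal is generated by quadrics.
\end{thm}

\begin{proof}
By Theorem \ref{t:main}, the last sentence follows from the rest, and we may replace $\cR$ by $\tR$ in (1)--(3). Clearly (1) implies (2), and (2) implies (3).

For a multidegree $(p,k)$ with $k\ge1$, let
\[
\Pi=\Bigl\{a\in\NN^3: a_1+a_2+a_3=k,\ \sum a_j\pi(M_j)\le p\Bigr\}.
\]
This is the set of lattice points of a convex polygon. Let $\Delta$ be the simplicial complex on $\{1,2,3\}$ generated by the supports of the points of $\Pi$. The Koszul homology of $\tR$ on $T_1,T_2,T_3$ is then given by
\[
H_b(T;\tR)_{(p,k)}=\widetilde H_{b-1}(\Delta;\kk).
\]
If $\mathfrak p=\ker(F\to\tR)$, then $H_1(T;\tR)=\mathfrak p/(T)\mathfrak p$. So there is a minimal relation of $t$-degree $k$ exactly when $\Delta$ is disconnected for some $p$.

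Given a naming $L,M,N$, put $u=\pi(M)-\pi(L)$ and $w=\pi(N)-\pi(L)$. We denote the exponent vector of $L^{k-\alpha-\beta}M^\alpha N^\beta$ by $(\alpha,\beta)$. It lies in $\Pi$ when $\alpha u+\beta w\le p-k\pi(L)$. The inequalities of Definition \ref{d:obstruct} become
\begin{equation}\label{eq:obs}
u_i>0>u_i+w_i,\qquad u_j<0<u_j+w_j.
\end{equation}

\emph{(3) implies (4).} Assume \eqref{eq:obs}. Take $k=3$ and $p=\pi(L^3)\vee\pi(M^2N)$, so that $p-3\pi(L)=0\vee(2u+w)$. Then $\Pi$ contains $(0,0)$ and $(2,1)$. The $i$th coordinate excludes $(1,0)$, and the $j$th excludes $(1,1)$. By convexity, $(2,0)$, $(0,1)$, and $(0,2)$ are excluded as well. So $L$ is an isolated vertex, and $\Delta$ is disconnected.

\emph{(4) implies (2).} Suppose that $\Delta$ is disconnected for some $(p,k)$ with $k\ge3$. Then it has an isolated vertex, which we name $L$. So $(0,0)$ is the only point of $\Pi$ with $\alpha+\beta<k$, and $\Pi$ contains a point $(\alpha,\beta)$ with $\alpha+\beta=k$. Name $M$ and $N$ so that $\alpha\ge\beta$.

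Neither $(1,0)$ nor $(1,1)$ lies in $\Pi$, so convexity forces $\alpha>\beta\ge1$. Since $p-k\pi(L)\ge0\vee(\alpha u+\beta w)$, there are indices $i$ and $j$ with
\[
u_i>\max(0,\,\alpha u_i+\beta w_i),\qquad u_j+w_j>\max(0,\,\alpha u_j+\beta w_j).
\]
The first inequality gives $u_i>0$ and $\beta(u_i+w_i)\le(\alpha-1)u_i+\beta w_i<0$. The second gives $u_j+w_j>0$ and $(\alpha-\beta)u_j<(1-\beta)(u_j+w_j)\le0$. Thus \eqref{eq:obs} holds.

\emph{(2) implies (1).} The space $\Tor^F_i(\tR,\kk)$ is filtered by subquotients of the spaces $H_{i-b}(y;H_b(T;\tR))$. By Lemma \ref{l:serre}, it therefore suffices to show that $H_b(T;\tR)$ vanishes in $t$-degrees greater than $b+1$. This is clear for $b=0$ and $b=3$, and it is our hypothesis for $b=1$.

Suppose that $H_2(T;\tR)_{(p,k)}\ne0$ with $k\ge4$. Then $\Delta$ is the boundary of a triangle. So $\Pi$ has no point of full support, but it has points $A,B,C$ with supports $\{2,3\}$, $\{1,3\}$, $\{1,2\}$. Every other point in the convex hull of three such points has full support. Hence the triangle $ABC$ contains no lattice points besides its vertices, and it is unimodular.

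We claim that $A$ is the only point of $\Pi$ with support $\{2,3\}$. If $A'$ were another, then $A$ and $A'$ would both lie at lattice distance one from the line $BC$, on the same side. So this line would be parallel to the line $a_1=0$, giving $B_1=C_1$ and $B-C=(k-B_1)(0,-1,1)$. As $B-C$ is primitive, $B_1=k-1$. The lattice distance from $A$ to $BC$ would then be $k-1>1$, a contradiction. By symmetry, $B$ and $C$ are also determined by their supports.

If all six nonzero coordinates of $A,B,C$ were at least $k-2$, then $k$ would be $4$ and all six would equal $2$. That triangle is not unimodular. So, after permuting the indices, we may assume that $e=A_3\le B_3$ and $e\le k-3$.

The polygon of the multidegree $(p-e\pi(M_3),\,k-e)$ consists of the points $a-(0,0,e)$ with $a\in\Pi$ and $a_3\ge e$. Since $e\geq1$, the only such $a$ with $a_2>0$ is $A$, and $A-(0,0,e)$ has support $\{2\}$. The point $B$ supplies the vertex $1$. So the complex of this multidegree is disconnected. This gives a minimal relation of $t$-degree $k-e\ge3$, contrary to (2).
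\end{proof}

\section{Concluding remarks}\label{s:end}

We end by showing that Corollary \ref{c:two}(1) extends neither to three Borel generators, even under a Koszul hypothesis, nor to a pair of two-Borel ideals. Both examples use the following observation. If $A\subset A'$ is a finite birational extension of graded domains, then $A$ has depth at most one at each associated prime of $A'/A$. So $A$ is not Cohen--Macaulay if $A'\ne A$ and $\dim A'/A\le\dim A-2$.

\begin{example}\label{e:threeCM}
Let $I=\Borel(a^2c^2d,\,b^4d,\,ab^2c^2)$, so that
\[
\tI=y_2^2y_3^4y_4^5\cdot(y_1^2,\,y_2^2,\,y_1y_2y_3).
\]
Whenever the three generators have distinct values of $\pi_i$, these values form an arithmetic progression. So $I$ is not obstructed, and its Rees algebra and toric ring are Koszul.

Adjoin the Borel generator $ab^2cd$, whose square is $(a^2c^2d)(b^4d)$. This gives a finite birational extension of $\kk[I]$, and it replaces the last factor of $\tI$ by $(y_1,y_2)^2$. By \eqref{eq:contract}, the new monomials of degree $k$ correspond to the $y_1^\alpha y_2^{2k-\alpha}$ with $\alpha$ odd. There are $k$ of them, so the cokernel has dimension two. Since $\dim\kk[I]=4$, the toric ring is not Cohen--Macaulay. For the Rees algebra the two dimensions are three and five, so it is not Cohen--Macaulay either.
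\end{example}

\begin{example}\label{e:twotwo}
Let $I_1=\Borel(ac,b^2)$ and $I_2=\Borel(a^2c^2,b^4)$. Up to monomial factors, their transforms are $(y_1,y_2)$ and $(y_1^2,y_2^2)$. Replacing $I_2$ by $I_1^2$ gives a finite birational extension of the toric ring. Because $(y_1,y_2)(y_1^2,y_2^2)=(y_1,y_2)^3$, the cokernel lives in the degrees $\bk=(0,k)$, where it has a basis of $k$ monomials. As in Example \ref{e:threeCM}, neither $\kk[I_1,I_2]$ nor $\cR$ is Cohen--Macaulay. Together with Corollary \ref{c:two} and the non-Koszul examples of \cite{KLS}, this answers Question \ref{q:CM}.
\end{example}

Our proof of the Koszul property does not produce a Gr\"obner basis, and Theorem \ref{t:three} and Corollary \ref{c:universal} leave a gap between them. This suggests two questions.

\begin{question}
Which conditions on $\tI$ ensure that the toric ideal of $I$ has a quadratic Gr\"obner basis? Does it have one whenever $I$ has three Borel generators and is not obstructed?
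\end{question}

\begin{question}
How many Borel generators are needed for the toric ring to be quadratic but not Koszul?
\end{question}

\end{document}
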